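\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amssymb, mathrsfs, fullpage, enumerate}
\usepackage[all]{xy}

\title{A short proof of the $p$-adic interpolation of motivic Eisenstein classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\res}{res}
\newcommand{\EI}{\mathcal{EI}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\pol}{\mathrm{pol}}
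\newcommand{\id}{\mathrm{id}}
\newcommand{\one}[1]{\mathbf{1}^{(#1)}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{{\QQ_p}}
\newcommand{\Zp}{{\ZZ_p}}
\newcommand{\Log}[1]{\mathcal{L}og^{(#1)}_{\Qp}}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
We give a short proof of Kings' theorem that the \'etale Eisenstein classes of a smooth commutative group scheme are the moments of one class with coefficients in a sheaf of Iwasawa algebras. The class exists by a counting argument for the trace of an isogeny of degree prime to $p$, and its moments are read off from an explicit formula. Neither the cohomology nor the universal property of the integral logarithm sheaf has to be determined.
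\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to simplify the proof of the interpolation theorem for Eisenstein classes of commutative group schemes, due to Kings \cite{Kings}. The case of elliptic curves goes back to \cite{Kings-Soule} and is used in the explicit reciprocity law of \cite{KLZ}. We work in the full generality of \cite{Kings}: the group scheme need not be proper, its Tate module need not be lisse, and the cohomology of the base need not be finite.

Let $\pi:G\to S$ be a smooth commutative group scheme with connected fibres of dimension $d$, let $p$ be a prime invertible on $S$, and let $\sH$ be the sheaf of $p$-adic Tate modules. Choose an integer $c>1$, prime to $p$ and invertible on $S$, and a $\Zp$-valued cycle $\alpha$ of degree zero on $D=G[c]$. The polylogarithm with residue $\alpha$ can be evaluated at any $N$-torsion section $t$ of $G\setminus D$, and this yields classes
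\[
{}_\alpha\Eis^k_\Qp(t)\in H^{2d-1}(S,\Sym^k\sH_\Qp(d)),\qquad k\ge 0 .
\]
For rational $\alpha$ these are the \'etale realizations of the motivic Eisenstein classes, by \cite[Theorem 5.2.1]{HK}. On the other hand, the sheaf of Iwasawa algebras $\Lambda(\sH)$ comes with moment maps
\[
\mom^k:H^{2d-1}(S,\Lambda(\sH)(d))\to H^{2d-1}(S,\Sym^k\sH_\Qp(d)).
\]

\begin{theorem*}[Kings; see Theorem \ref{thm:main}]
There is a class ${}_\alpha\EI(t)_N\in H^{2d-1}(S,\Lambda(\sH)(d))$ which satisfies, for every $k\ge0$,
\[
\mom^k({}_\alpha\EI(t)_N)=N^k\,{}_\alpha\Eis^k_\Qp(t).
\]
\end{theorem*}

The proof in \cite{Kings}, which is reviewed in \cite{Shah}, develops a theory of the sheaf $\cL$ of measures on $p$-power division points. It has two parts. First, $R\pi_!\cL$ is computed as a pro-object, using that the homology of $G$ is an exterior algebra. This gives an integral polylogarithm. Second, unipotent torsion sheaves are shown to become trivial in the $p$-power tower, and a universal property of $\cL$ is deduced. This property gives maps from $\cL$ to divided power lattices in the $\Qp$-logarithm sheaves, and a rigidity lemma relates these maps to the moments.

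We keep Kings' sheaf $\cL$ and the principle that polylogarithms are recognized by their residues. Each of the two parts is replaced by one observation.
\begin{enumerate}[(1)]
\item The trace of the $c$-multiplication is an automorphism of $R\pi_!\cL$, because on each stalk and at each finite level it is a surjective endomorphism of a finite group. The same trace kills $\alpha$. So $\alpha$ is cohomologically trivial, that is, a residue.
\item A $p^r$-division point $x$ defines a section $(x,1)$ of the first logarithm sheaf modulo $p^r$. The formula $\delta_x\mapsto (x,1)^k/k!$ therefore maps $\cL$ to the $k$-th logarithm sheaf, and all required compatibilities can be seen from it.
\end{enumerate}
Sections 1 and 2 recall the objects in the statement, and Sections 3 and 4 contain the proof. Beyond the foundations of \'etale cohomology, the proof quotes only that the $\Qp$-polylogarithm is determined by its residue, which is needed to define the Eisenstein classes at all.

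Both observations have predecessors. For torus bundles and constant coefficients, the triviality of torsion cycles of degree zero goes back to Sullivan \cite{Sullivan}. Bergeron, Charollois and Garc\'ia build their Eisenstein cocycles on it and argue with the push-forward by $[c]$, see \cite{BCG1} and \cite[Section 1.3]{BCG2}. The point of (1) is that this idea applies to the coefficients $\cL$ without any knowledge of their cohomology. The description by division points in (2) is Deligne's Tate module of a one-motive \cite[10.1]{Deligne}, and the formula is an \'etale counterpart of the map $\exp^*$ of Beilinson, Kings and Levin \cite{BKL}. Traces for integers \emph{prime to} $c$ were used by Kato \cite{Kato} and Faltings \cite{Faltings} to single out classes with constant coefficients. Cauchi \cite{Cauchi} compares Faltings' classes with those of Kings.

\section{Notations and set up}

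\subsection{Towers of sheaves}
As in \cite{Kings}, schemes are separated and of finite type over a regular noetherian base of dimension at most one, and $p$ is invertible on them. Put $\Lambda_r:=\ZZ/p^r\ZZ$. A \emph{tower} is an inverse system $\sF=(\sF_r)_{r\ge1}$ of constructible \'etale sheaves of $\Lambda_r$-modules. We work in the derived category of inverse systems. There the usual functors are computed level by level, and a morphism is invertible if it is so at each level. Cohomology means continuous cohomology \cite{Jannsen}, \cite{Ekedahl}. A $\Zp$-sheaf is a special kind of tower, and the cohomology groups attached to the corresponding $\Qp$-sheaf are obtained by tensoring with $\Qp$.

We use base change and finiteness for $Rf_!$ \cite[XVII]{SGA4}. For an \'etale map $f$, the counit $\Tr:f_!f^*\to\id$ is called the trace. It commutes with base change. If $f$ is finite \'etale of degree $n$, the composite $\sF\to f_*f^*\sF\to\sF$ of the unit and the trace is multiplication by $n$.

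\subsection{The geometric situation}
Let $\pi:G\to S$ be a smooth commutative group scheme with connected fibres of dimension $d\ge 1$ and unit section $e$. If $m$ is invertible on $S$, the multiplication $[m]:G\to G$ is \'etale and surjective. On each geometric fibre it is a finite Galois covering whose group is killed by $m$. In particular
\[
\sH:=(\sH_r)_{r\ge 1},\qquad \sH_r:=G[p^r],
\]
with the transition maps $[p]$, is a $\Zp$-sheaf on $S$ with free stalks.

Fix $c>1$, invertible on $S$ and prime to $p$. Put $D:=G[c]$, with structure map $\pi_D$, and
\[
\Zp[D]^0:=\ker\bigl(\Tr:H^0(S,\pi_{D!}\Zp)\to H^0(S,\Zp)\bigr).
\]
We also fix $\alpha\in\Zp[D]^0$, an integer $N\ge1$ and a section $t:S\to G\setminus D$ with $Nt=0$. There is no further condition on $N$. For a section $v:\Zp\to\sF$ of a tower on $S$, we write
\[
\alpha\cdot v\in H^0(S,\pi_{D!}\pi_D^*\sF)
\]
for the image of $\alpha$ under $\pi_{D!}\pi_D^*(v)$, and likewise for $\Qp$-sheaves. As the trace is natural,
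\begin{equation}\label{eq:degree}
\Tr(\alpha\cdot v)=v(\Tr\alpha)=0 .
\end{equation}

\subsection{Residue and evaluation}
Let $Z$ be $D$ or $e(S)$. Write $\iota_Z:Z\to G$ for the inclusion, $j_Z:U_Z\to G$ for its open complement and $\pi_Z:Z\to S$ for the structure map, which is \'etale. For a tower $\sF$ on $G$ we abbreviate
\[
\HH^i(G,\sF):=H^i(S,R\pi_!\sF(d)),\qquad
\HH^i(U_Z,\sF):=H^i(S,R\pi_!Rj_{Z*}j_Z^*\sF(d)).
\]

Call $\sF$ \emph{admissible} if each $\sF_r$ is, \'etale locally on $G$, the pull-back of a sheaf on $S$. For such $\sF$, relative purity \cite[XVI, \S3]{SGA4} says that $R^i\iota_Z^!\sF_r=0$ for $i\ne 2d$ and that the fundamental class identifies $R^{2d}\iota_Z^!\sF_r(d)$ with $\iota_Z^*\sF_r$, compatibly in $r$. The localization triangle thus becomes
\begin{equation}\label{eq:triangle}
\sF(d)[2d-1]\to Rj_{Z*}j_Z^*\sF(d)[2d-1]\to\iota_{Z*}\iota_Z^*\sF\to\sF(d)[2d].
\end{equation}
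It is natural in $\sF$ and compatible with \'etale pull-back. Since a tower has no cohomology in degree $-1$, it gives the exact sequence
\begin{equation}\label{eq:residue}
0\to\HH^{2d-1}(G,\sF)\to\HH^{2d-1}(U_Z,\sF)\xrightarrow{\res}H^0(S,\pi_{Z!}\iota_Z^*\sF)\to\HH^{2d}(G,\sF).
\end{equation}

The section $t$ is a closed immersion into $G$ which factors through $U_D$. Adjunction gives a map $Rj_{D*}j_D^*\sF\to t_*t^*\sF$, and $R\pi_!t_*=\id$. We obtain an evaluation map, natural in $\sF$,
\[
t^*:\HH^{2d-1}(U_D,\sF)\to H^{2d-1}(S,t^*\sF(d)).
\]

\section{The $\Qp$-polylogarithm and Eisenstein classes}

\subsection{The first logarithm sheaf via division points}\label{sec:log}
For a point $g:X\to G$ consider the following \'etale sheaves on $X$:
\[
\sH_r\langle g\rangle:=\{x\in G\mid p^rx=g\},\qquad
\sK_r\langle g\rangle:=\{(x,n)\in G\times\ZZ\mid p^rx=ng\}\big/\,\ZZ\cdot(g,p^r).
\]
The sheaves in braces are represented by \'etale $X$-schemes, so both constructions commute with pull-back in $X$. The first sheaf is an $\sH_r$-torsor. The second is killed by $p^r$, since $p^r(x,n)=n(g,p^r)$. It is an extension of $\Lambda_r$ by $\sH_r$ via $h\mapsto(h,0)$ and $\varepsilon(x,n):=n\bmod p^r$, and
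\[
\sH_r\langle g\rangle\cong\varepsilon^{-1}(1),\qquad x\mapsto(x,1).
\]
The transition maps from level $r+1$ to level $r$ are $x\mapsto px$ and $(x,n)\mapsto(px,n)$. Taking $g=\id_G$, we get an extension of $\Zp$-sheaves on $G$
\begin{equation}\label{eq:K}
0\to\pi^*\sH\to\sK\xrightarrow{\varepsilon}\Zp\to0,\qquad \sK:=(\sK_r\langle\id_G\rangle)_{r\ge1}.
\end{equation}
Along $e$ it is split by $\bfone:=(0,1)$. For $m\ge1$ define
\[
[m]_\#:\sK\to[m]^*\sK,\qquad(x,n)\mapsto(mx,n).
\]
This map is multiplication by $m$ on $\pi^*\sH$, is the identity on $\Zp$, and fixes $\bfone$.

The next lemma is standard. Its only role is to match this description with the one in \cite{HK} and \cite{Kings}.

\begin{lemma}
The class of \eqref{eq:K} in $\Ext^1_G(\Zp,\pi^*\sH)=\Hom_S(R\pi_!\Zp(d)[2d],\sH[1])$ induces an isomorphism $R^{2d-1}\pi_!\Zp(d)\cong\sH$.
\end{lemma}

\begin{proof}
We may assume that $S$ is a geometric point and take coefficients in $\Lambda_r$. By Poincar\'e duality, the dual of the map in question is, up to sign, the map
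\[
\Hom(G[p^r],\Lambda_r)\to H^1(G,\Lambda_r)
\]
given by push-out of the torsor $\varepsilon^{-1}(1)$. This torsor is the connected Galois covering $[p^r]:G\to G$. By Hochschild--Serre the map is injective and its image is the kernel of $[p^r]^*$. By the K\"unneth formula, pull-back along the addition $G\times G\to G$ equals $\pr_1^*+\pr_2^*$ on $H^1(G,\Lambda_r)$. Hence $[p^r]^*=p^r=0$ on this group.
\end{proof}

The first logarithm sheaf of \cite[Section 3.1]{HK} is by definition the extension of $\Qp$ by $\pi^*R^{2d-1}\pi_!\Qp(d)$ whose class induces the identity, together with a splitting along $e$. By the lemma it is $(\sK\otimes\Qp,\bfone)$. Its functoriality map for $[m]$ is the unique filtered map which preserves the splitting \cite[Section 3.2]{HK}, so it is our $[m]_\#$.

\subsection{Eisenstein classes}
The higher logarithm sheaves are $\Log{k}:=\Sym^k\sK\otimes\Qp$, with the sections $\one{k}:=\bfone^k/k!$ along $e$. Their transition maps $\partial:\Log{k}\to\Log{k-1}$ come from the derivation $\partial$ of the symmetric algebra of $\sK$ which extends $\varepsilon$.

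Over the \'etale covering $[p^r]:G\to G$, the torsor $\sH_r\langle\id_G\rangle$ acquires a section, which splits \eqref{eq:K} at level $r$. So $\Sym^k\sK$ is admissible, and \eqref{eq:residue} applies to $\Log{k}$.

The map $[m]_\#$ induces a map $\Sym^k\sK\to[m]^*\Sym^k\sK$, denoted in the same way, which is invertible over $\Qp$. Let $\pr_k:e^*\Sym^k\sK\to\Sym^k\sH$ be induced by the projection $e^*\sK=\Zp\bfone\oplus\sH\to\sH$. Then $e^*[m]_\#$ fixes $\one{k}$, and $\pr_k\circ\, e^*[m]_\#=m^k\pr_k$. The \emph{splitting principle} at $t$ is the isomorphism
\[
\varrho_t:=(e^*[N]_\#)^{-1}\circ t^*[N]_\#:\ t^*\Log{k}\cong e^*\Log{k}.
\]
In the same way $[c]_\#$ gives $\varrho_D:\iota_D^*\Log{k}\cong\pi_D^*e^*\Log{k}$.

\begin{definition}[{\cite[Section 5.2]{HK}, \cite[Section 3]{Kings}}]\label{def:Eis}
The \emph{$\Qp$-polylogarithm} is the unique $\partial$-compatible system of classes ${}_\alpha\pol^k_\Qp\in\HH^{2d-1}(U_D,\Log{k})$, $k\ge0$, with $\varrho_D(\res{}_\alpha\pol^k_\Qp)=\alpha\cdot\one{k}$. The \emph{$\Qp$-Eisenstein classes} are
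\[
{}_\alpha\Eis^k_\Qp(t):=\pr_k\varrho_t\bigl(t^*{}_\alpha\pol^k_\Qp\bigr)\in H^{2d-1}(S,\Sym^k\sH_\Qp(d)).
\]
\end{definition}

The uniqueness in this definition comes from \cite[Theorem 3.3.1]{HK}, according to which the pro-sheaves $(R^i\pi_!\Log{k})_k$ vanish for $i\ne2d$. Indeed, this gives $\varprojlim_k\HH^{2d-1}(G,\Log{k})=0$, so that $\res$ is injective on compatible systems by \eqref{eq:residue}. Existence will be proved again below.

By the two properties of $e^*[m]_\#$ noted above, the residue condition is equivalent to
\begin{equation}\label{eq:pol}
\res\bigl([c]_\#\,{}_\alpha\pol^k_\Qp\bigr)=\alpha\cdot\one{k},
\end{equation}
where we use $\iota_D^*[c]^*=\pi_D^*e^*$, and the Eisenstein classes satisfy
\begin{equation}\label{eq:Eis}
N^k\,{}_\alpha\Eis^k_\Qp(t)=\pr_k[N]_\#\bigl(t^*{}_\alpha\pol^k_\Qp\bigr).
\end{equation}

\section{The Eisenstein--Iwasawa class}

\subsection{Sheaves of Iwasawa modules}
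For a point $g:X\to G$ let $\Lambda_r[\sH_r\langle g\rangle]$ be the free $\Lambda_r$-module on the sheaf of sets $\sH_r\langle g\rangle$, with generators $\delta_x$. It equals $f_!\Lambda_r$, where $f$ is the structure map of the \'etale $X$-scheme representing $\sH_r\langle g\rangle$. With the transition maps $\delta_x\mapsto\delta_{px}$ we obtain the towers of \cite{Kings},
\[
\cL:=(\Lambda_r[\sH_r\langle\id_G\rangle])_{r\ge1},\qquad
\Lambda(\sH):=e^*\cL=(\Lambda_r[\sH_r])_{r\ge1}.
\]
The tower $\cL$ is admissible, because torsors are locally trivial. For $m\ge 1$ define
\[
[m]_\#:\cL\to[m]^*\cL,\qquad\delta_x\mapsto\delta_{mx}.
\]
The map of torsors $x\mapsto cx$ is equivariant for the automorphism $c$ of $\sH_r$, hence bijective. So we have an isomorphism
\begin{equation}\label{eq:c-iso}
[c]_\#:\cL\cong[c]^*\cL.
\end{equation}

The $k$-th moment map sends $\delta_h\in\Lambda(\sH)$ to the divided power $h^{[k]}\in\Gamma_k(\sH)$. Over $\Qp$ one identifies $\Sym^k\sH$ with $\Gamma_k(\sH)$ by the canonical map, which takes $h^k$ to $k!\,h^{[k]}$. The map $\mom^k$ of the introduction is therefore given on cohomology by
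\begin{equation}\label{eq:mom}
\mom^k=\tfrac1{k!}\,\mu_k,\qquad\text{where}\quad\mu_k:\Lambda(\sH)\to\Sym^k\sH,\quad\delta_h\mapsto h^k.
\end{equation}

\subsection{The trace of the $c$-multiplication}
As $[c]$ is \'etale and $\pi\circ[c]=\pi$, the trace gives a natural transformation
\[
\Tr:R\pi_![c]^*=R\pi_![c]_![c]^*\to R\pi_!.
\]

\begin{lemma}\label{lem:trace}
The map $\Tr:R\pi_![c]^*\cL\to R\pi_!\cL$ is an isomorphism.
\end{lemma}

\begin{proof}
By base change, we have to show that
\[
\Tr:H^i_c(G_{\bar s},[c]^*\cL_r)\to H^i_c(G_{\bar s},\cL_r)
\]
is bijective for all $i$, all $r$ and all geometric points $\bar s$ of $S$. On $G_{\bar s}$ the map $[c]$ is finite \'etale of degree prime to $p$. Pull-back followed by trace is multiplication by this degree, so $\Tr$ is surjective. The two groups are finite, and by \eqref{eq:c-iso} they have the same order.
\end{proof}

\begin{proposition}\label{prop:theta}
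There is a unique class $\vartheta_\alpha\in\HH^{2d-1}(U_D,[c]^*\cL)$ with
\[
\res\vartheta_\alpha=\alpha\cdot\delta_0\qquad\text{and}\qquad\Tr\vartheta_\alpha=0\ \text{ in }\HH^{2d-1}(U_{e(S)},\cL).
\]
\end{proposition}

\begin{proof}
Since $D=[c]^{-1}(e(S))$ and $[c]$ is \'etale, the triangle \eqref{eq:triangle} for $D$ and $[c]^*\cL$ is the pull-back under $[c]$ of the triangle for $e(S)$ and $\cL$. Thus $\Tr$ gives a commutative diagram whose rows are the exact sequences \eqref{eq:residue}:
\[
\xymatrix@C=1.4em{
\HH^{2d-1}(G,[c]^*\cL)\ \ar@{^{(}->}[r]\ar[d]^{\cong}
&\HH^{2d-1}(U_D,[c]^*\cL)\ar[r]^-{\res}\ar[d]^{\Tr}
&H^0(S,\pi_{D!}\pi_D^*\Lambda(\sH))\ar[r]\ar[d]^{\Tr}
&\HH^{2d}(G,[c]^*\cL)\ar[d]^{\cong}\\
\HH^{2d-1}(G,\cL)\ \ar@{^{(}->}[r]
&\HH^{2d-1}(U_{e(S)},\cL)\ar[r]^-{\res}
&H^0(S,\Lambda(\sH))\ar[r]
&\HH^{2d}(G,\cL).
}
\]
The outer vertical maps are bijective by Lemma \ref{lem:trace}. The third is the trace of $\pi_D$, because $\pi_D$ is the base change of $[c]$ along $e$. By \eqref{eq:degree} it kills $\alpha\cdot\delta_0$. Hence $\alpha\cdot\delta_0$ maps to zero in the upper right group, and so it is the residue of some class $\vartheta$.

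The class $\Tr\vartheta$ has residue zero, so it lies in the lower left group. As $\vartheta$ is determined up to the upper left group, exactly one choice of $\vartheta$ has trace zero.
\end{proof}

\begin{definition}\label{def:EI}
The \emph{integral polylogarithm} is ${}_\alpha\pol:=[c]_\#^{-1}\vartheta_\alpha\in\HH^{2d-1}(U_D,\cL)$. Using $[N]_\#:t^*\cL\to t^*[N]^*\cL=\Lambda(\sH)$, we define the \emph{Eisenstein--Iwasawa class}
\[
{}_\alpha\EI(t)_N:=[N]_\#(t^*{}_\alpha\pol)\in H^{2d-1}(S,\Lambda(\sH)(d)).
\]
\end{definition}

\begin{remark}\label{rem:same}
The trace condition only serves to fix a choice. In what follows we use nothing about ${}_\alpha\pol$ except
\begin{equation}\label{eq:int-res}
\res\bigl([c]_\#\,{}_\alpha\pol\bigr)=\alpha\cdot\delta_0 .
\end{equation}
This is the equation by which the integral polylogarithm is defined in \cite[Section 5.3]{Kings}. So our proof applies to the very class considered there.
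\end{remark}

\section{Interpolation of the Eisenstein classes}

\subsection{The power map}
At each level, $\cL$ is the free module on a subsheaf of sets of $\sK$. For $k\ge 0$ we can therefore define
\[
\kappa_k:\cL\to\Sym^k\sK,\qquad\delta_x\mapsto(x,1)^k.
\]
This is a morphism of towers, since the transition maps on both sides replace $x$ by $px$.

\begin{lemma}\label{lem:kappa}
The maps $\kappa_k$ satisfy
\begin{enumerate}[\upshape(a)]
\item $\partial\circ\kappa_k=k\,\kappa_{k-1}$ for $k\ge1$;
\item $[m]_\#\circ\kappa_k=([m]^*\kappa_k)\circ[m]_\#$ for $m\ge1$;
\item $e^*\kappa_k(\delta_0)=\bfone^k$ and $\pr_k\circ\, e^*\kappa_k=\mu_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to evaluate on the generators $\delta_x$. For (a), $\partial$ is a derivation with $\partial(x,1)=1$. In (b), both sides give $(mx,1)^k$. For (c), we have $e^*\kappa_k(\delta_h)=(h,1)^k=(\bfone+h)^k$, and $\pr_k$ sets $\bfone$ equal to zero.
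\end{proof}

\begin{corollary}\label{cor:pol}
For all $k\ge0$ one has ${}_\alpha\pol^k_\Qp=\frac1{k!}\kappa_k({}_\alpha\pol)$ in $\HH^{2d-1}(U_D,\Log{k})$.
\end{corollary}

\begin{proof}
By (a), the classes on the right form a $\partial$-compatible system. By (b), the naturality of $\res$, equation \eqref{eq:int-res} and (c),
\[
\res\bigl([c]_\#\tfrac1{k!}\kappa_k({}_\alpha\pol)\bigr)
=\tfrac1{k!}(e^*\kappa_k)(\alpha\cdot\delta_0)=\alpha\cdot\one{k}.
\]
This is \eqref{eq:pol}, so the system has the two properties in Definition \ref{def:Eis}.
\end{proof}

\subsection{The interpolation formula}
It remains to evaluate at $t$.

\begin{theorem}[{\cite[Theorem 6.3.3]{Kings}}]\label{thm:main}
For every $k\ge0$ one has, in $H^{2d-1}(S,\Sym^k\sH_\Qp(d))$,
\[
\mom^k({}_\alpha\EI(t)_N)=N^k\,{}_\alpha\Eis^k_\Qp(t).
\]
\end{theorem}

\begin{proof}
Evaluation at $t$ is natural in the coefficients. Therefore
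\begin{align*}
N^k\,{}_\alpha\Eis^k_\Qp(t)
&=\tfrac1{k!}\pr_k\,[N]_\#\,(t^*\kappa_k)(t^*{}_\alpha\pol)
&&\text{by \eqref{eq:Eis} and Corollary \ref{cor:pol}}\\
&=\tfrac1{k!}\pr_k\,(e^*\kappa_k)\,[N]_\#(t^*{}_\alpha\pol)
&&\text{by Lemma \ref{lem:kappa}(b)}\\
&=\tfrac1{k!}\,\mu_k({}_\alpha\EI(t)_N)
&&\text{by Lemma \ref{lem:kappa}(c).}
\end{align*}
By \eqref{eq:mom}, the last term is $\mom^k({}_\alpha\EI(t)_N)$.
\end{proof}

\end{document}
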